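# Flexural phonons on a rough substrate: a proof of localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao, Tikhonov and Finkel'stein argued, and found numerically, that the flexural phonons of a randomly pinned sheet are Anderson localized. We prove this for the infinite sheet at low frequencies. The contacts may be points, rigid discs or finite barriers. They need not be independent: in particular, they may sit on the summits of a self-affine Gaussian substrate. Below a frequency proportional to the density of contacts, all modes decay exponentially and wave packets do not spread. The threshold and the decay rate are uniform in the size of the contacts. For independent contacts and no tension we also find the exact low-frequency asymptotics of the number of modes and, for point pins, bounds on the density of states at every frequency. The stored heat then vanishes faster than any power of the temperature.

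---

Graphene on SiO$_2$ touches the hills of the substrate and hangs between them [1]. For flexural phonons (FPs), whose dispersion is $\omega=\alpha k^2$, even a point contact is a strong obstacle, with cross-section $4/k$ [2]. Contacts of density $n$ therefore give a scattering rate $\tau^{-1}=8\alpha n$ that survives as $k\to0$. On this basis Zhao, Tikhonov and Finkel'stein [3] predicted localization of long-wave FPs. They supported the prediction by diagonalizing lattices of up to $200\times200$ sites.

Let us recall what is known rigorously for electrons. Localization near the bottom of the spectrum has been proved for Bernoulli potentials in the continuum [4] and on the lattice [5], and for bounded potentials centred at Poisson points [6]. A recent preprint obtains pure point spectrum at all energies for the planar Anderson model with uniformly distributed site energies [7]. These works treat second-order operators with bounded potentials built from independent variables.

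The pinned sheet differs in three ways. Its equation is of fourth order. A rigid contact is a constraint and has no strength that could be averaged over. Finally, contacts selected by the substrate landscape are correlated. To our knowledge, localization has not been proved for a pinned sheet, even with independent contacts.

In this work we replace averaging over strengths by a dilation of the whole pattern of contacts. Moving the contacts apart lowers every frequency but barely changes the probability of the pattern. Hence no level can be concentrated near a prescribed frequency, which is the main input needed for localization.

## RESULTS

**The pinned sheet**

Let $X$ be the set of contact centres, and let $O$ be the union of the closed discs of radius $a$ around them. Write $\lambda=(\omega/\alpha)^2$. The modes are the eigenfunctions of the operator $H$ with quadratic form

$$
q(u)=\int\big(|D^2u|^2+\theta|\nabla u|^2\big)+V\int_O|u|^2,\qquad u\in H^2(\mathbb R^2). \tag{1}
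$$

Here $D^2u$ is the Hessian, and $\theta\ge0$ is the tension divided by the bending rigidity. We allow three kinds of contact:

- *Point pins:* $a=0$, and $u=0$ on $X$. This makes sense because $H^2$ functions in the plane are continuous.
- *Rigid discs:* $u=0$ on $O$. The operator then acts in $L^2(\mathbb R^2\setminus O)$.
- *Barriers:* there is no constraint, and $V=\omega_0^2/\alpha^2$. For $\theta=0$ this is Eq. (1) of Ref. [3] with a barrier of height $\omega_0$.

The last term of (1) is absent in the first two cases. A function that obeys the constraints is called admissible.

The set $X$ is a stationary point process of density $0<n<\infty$. With lengths in units of $n^{-1/2}$, we require two properties.

**(M) Mixing.** Let $A$ and $B$ lie in a square of side $R\ge1$, at distance $D$ from each other. Then the joint law of $X\cap A$ and $X\cap B$ is within $CR^2e^{-cD}$ of the product law, in total variation.

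**(D) Stability under dilation.** For $1\le t\le2$, the laws of $X$ and $tX$ in a square of side $R\ge1$ differ by at most $C(t-1)R^2$ in total variation.

A Poisson process satisfies (M) by independence. It satisfies (D) because $tX$ has the law of $X$ with each point deleted with probability $1-t^{-2}$.

**Contacts on the summits of the substrate**

Let the substrate height $Z(x)$ be a centred Gaussian field with power spectrum

$$
S(k)\propto(1+\xi^2k^2)^{-1-\zeta},\qquad \zeta>0. \tag{2}
$$

For $\zeta<1$ this is a self-affine surface with roughness exponent $\zeta$ and correlation length $\xi$. Fix $b>0$. Call $x$ a *summit* if $Z(x)>Z(y)$ whenever $0<|y-x|\le b$.

**Proposition 1.** *For all $\xi,\zeta,b>0$, the summits have a positive finite density and satisfy (M) and (D). Almost surely there are arbitrarily large squares without summits.*

**Localization**

**Theorem 1.** *Assume (M), (D), $na^2\le1$ and $\theta\le\bar\theta n$. For barriers assume also $Va^2\ge n$. There are constants $c_0,c_1,C>0$, depending only on $\bar\theta$ and on the law of $\sqrt n\,X$, such that the following holds with*

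$$
\omega_{\rm loc}=c_0\,\alpha n .
$$

*(a) Almost surely the spectrum in $0\le\omega<\omega_{\rm loc}$ is pure point, and every mode in this band obeys $|\psi(x)|\le C_\psi\, e^{-c_1\sqrt n|x|}$.*

*(b) Take $n=1$, and let $\mathbf 1_x$ be the indicator of the square of half-side 1 centred at $x\in\mathbb Z^2$. Then*

$$
\mathbb E\,\sup_f\|\mathbf 1_x\, f(H)\,\mathbf 1_y\|\le C\exp\!\big(-|x-y|^{1/31}\big), \tag{3}
$$

*where $f$ runs over Borel functions with $|f|\le1$ that vanish outside the band.*

To see the meaning of (b), take $f(\lambda)=\cos(\alpha t\sqrt\lambda)$ on the band. The low-frequency part of a local displacement, released from rest, then has all its spatial moments bounded uniformly in time.

For Poisson contacts and for summits the band is densely filled with eigenfrequencies. Indeed, wave packets placed in large empty squares show that the spectrum is all of $[0,\infty)$.

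The constants do not depend on $a$ or $V$. This uniformity is a property of bending waves. For the Laplacian, the effect of the obstacles disappears as $a\to0$.

**Density of states**

The next two results concern Poisson contacts without tension. Let $N(\omega)$ be the number of modes per unit area with frequency at most $\omega$. Without contacts, $N=\nu_0\omega$ with $\nu_0=1/4\pi\alpha$.

**Theorem 2.** *For Poisson point pins and $\theta=0$, the function $N/\omega$ is nondecreasing and $(N+n)/\omega$ is nonincreasing. Moreover $\nu_0\omega-n\le N\le\nu_0\omega$. The density of states $\nu=dN/d\omega$ exists and, for almost every $\omega>0$,*

$$
0<\frac N\omega\le\nu\le\frac{N+n}{\omega},\qquad
\Big|\frac{\nu}{\nu_0}-1\Big|\le\frac{\pi}{2\omega\tau}. \tag{4}
$$

These bounds involve no smoothing in frequency and no expansion in $1/\omega\tau$.

**Theorem 3.** *For Poisson contacts of any of the three kinds, with fixed $n$, $a$, $V$ and with $\theta=0$,*

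$$
\ln N(\omega)=-(1+o(1))\,\frac{\pi j^2\alpha n}{\omega},\qquad \omega\to0. \tag{5}
$$

*Here $j=3.196\ldots$ is the first positive root of $J_0I_1+J_1I_0=0$.*

Equation (5) is the plate analogue of the Lifshitz tail of electrons [8]. The known sharp proofs for electrons use Brownian motion, which is not available for a fourth-order operator.

**Estimate of the scales**

Reference [3] takes $2a\approx7$ nm, $n\approx(20\text{ nm})^{-2}$ and $\omega_0$ of a few meV. These values satisfy the conditions on $a$ and $V$ in Theorem 1 with a wide margin. They give $\hbar\alpha n/k_B\approx0.01$ K, so the scale $\pi j^2\alpha n$ in (5) is about $0.3$ K.

Theorem 1 confirms that the localized band extends at least to a fixed fraction of $1/\tau$. The fraction supplied by the proof is very small, and we have not optimized it.

## DISCUSSION

**Stored heat**

The thermal energy of the FPs per unit area is

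$$
U=\int_0^\infty N(\omega)\,[-g'(\omega)]\,d\omega,\qquad g(\omega)=\frac{\hbar\omega}{e^{\hbar\omega/k_BT}-1}.
$$

Reference [3] uses the free result $U_0\propto T^2$. For Poisson point pins without tension, Theorem 2 gives $0\le U_0-U\le nk_BT$. The $T^2$ law is therefore correct for $k_BT\gg\hbar\alpha n$.

It fails in the opposite limit. With $x=\hbar\omega/k_BT$, the weight $-g'/\hbar$ lies between constant multiples of $e^{-x}$ and $(1+x)e^{-x}$. Laplace's method, applied with (5) and $N\le\nu_0\omega$, gives

$$
\ln U=-(2j+o(1))\sqrt{\frac{\pi\hbar\alpha n}{k_BT}},\qquad T\to0 .
$$

The lowest modes are thus localized but also rare. Estimates of the heat exchange with electrons at the lowest temperatures should take this into account.

**Summary**

We have proved spectral and dynamical localization of long-wave FPs, for independent contacts and for contacts selected by a rough substrate. The theory is harmonic, and the contacts are given rather than computed from an adhesion energy. We do not prove localization up to $\omega\tau\sim1$ or at higher frequencies. Nor do we prove the Wigner–Dyson statistics seen in Ref. [3].

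## METHODS

In Sections I–IV we set $n=1$ and measure distances in the maximum norm. We write $Q(x,r)$ for the open square of half-side $r$ centred at $x$, and $Q_r=Q(0,r)$. The symbol $\|u\|_A$ is the $L^2$ norm on $A$, and $q(u,v)$ is the sesquilinear form of (1). Constants never depend on $a$ or $V$.

The operator $H_Q$ is defined by restricting $q$ to admissible functions in $H_0^2(Q)$. A *solution* in an open set $G$ is an admissible $\psi\in H^2(G)$ such that $q(\psi,v)=\lambda(\psi,v)$ for all admissible $v$ with compact support in $G$. Both notions involve only the centres within distance 1 of the set.

### I. Local estimates

*Counting modes.* On the spectral subspace $\lambda\le3$ of $H_Q$, Sobolev's inequality gives $|u(x)|\le C\|u\|_{H^2}\le C\|u\|$. Hence orthonormal modes satisfy

$$
\sum_{\lambda_i\le3}|\psi_i(x)|^2\le C. \tag{6}
$$

In particular, $H_Q$ has at most $C|Q|$ eigenvalues up to 3.

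*Cutoffs.* Let $\chi$ be smooth and real, with $|\nabla\chi|,|D^2\chi|\le\epsilon$, and let $A$ contain the support of $\nabla\chi$. Multiplication by $\chi$ preserves admissibility. In $q(\chi u,v)-q(u,\chi v)$ every term without a derivative of $\chi$ cancels, including the barrier term. Therefore

$$
|q(\chi u,v)-q(u,\chi v)|\le C\epsilon\,\|u\|_{H^2(A)}\|v\|_{H^2(A)}. \tag{7}
$$

*Interior regularity.* Let $\psi$ be a solution with $\lambda\le1$ in the unit neighbourhood $A^+$ of a square or square annulus $A$. Then

$$
\|\psi\|_{H^2(A)}\le C\|\psi\|_{A^+}. \tag{8}
$$

To prove this, take $\chi=1$ on $A$ with support in $A^+$, and test the equation with $\chi^4\psi$. Dropping the nonnegative barrier term gives

$$
\int\chi^4|D^2\psi|^2\le C\int\chi^2|\nabla\psi|^2+C\|\psi\|_{A^+}^2 .
$$

Integration by parts gives $\int\chi^2|\nabla\psi|^2\le\epsilon\int\chi^4|D^2\psi|^2+C_\epsilon\|\psi\|^2_{A^+}$ for any $\epsilon>0$. Together these yield (8).

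**Lemma 1.** *Let $r\ge3$, and let $\psi$ be a solution in $Q_{r+1}$ with $\lambda\le1$. If $\lambda$ is at distance at least $\delta$ from the spectrum of $H_{Q_r}$, where $0<\delta\le1$, then*

$$
\|\psi\|_{Q_{r-1}}\le C\delta^{-1}\|\psi\|_{Q_{r+1}\setminus Q_{r-2}} .
$$

*Proof.* Take $\chi=1$ on $Q_{r-1}$ with support in $Q_r$, and set $v=(H_{Q_r}-\lambda)^{-1}\chi\psi$. Then $\|v\|\le\delta^{-1}\|\chi\psi\|$ and $q(v)=\lambda\|v\|^2+(v,\chi\psi)$. Thus $\|v\|_{H^2}\le C\delta^{-1}\|\chi\psi\|$. The equation for $\psi$ gives

$$
\|\chi\psi\|^2=q(\chi\psi,v)-\lambda(\chi\psi,v)=q(\chi\psi,v)-q(\psi,\chi v).
$$

Now apply (7) and (8) with $A=Q_r\setminus Q_{r-1}$. ∎

### II. Motion of the levels under dilation

We need a bound of Wegner's type [9]. Deformations of the disorder have been used for this purpose before, by moving points in one dimension, by flows on random couplings, and by dilating single-site potentials [10]. Here we dilate the pattern together with the box. The change of the box is then removed by averaging over its size.

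**Lemma 2.** *For $R\ge2$, $\lambda\le2$ and $\delta>0$,*

$$
\int_{R-1}^{R}\mathbb P\big\{\operatorname{dist}(\lambda,\operatorname{spec}H_{Q_r})<\delta\big\}\,dr\le C\delta R^8 .
$$

*Proof.* We may assume $\delta R^4\le1/8$. Define $t$ by $1-t^{-4}=2\delta R^4$, so that $0<t-1\le\delta R^4$.

For $u\in H^2_0(Q_r)$ put $u_t(x)=t^{-1}u(x/t)$, which has the same norm as $u$. The discs of radius $a$ around $tX$ lie inside $tO$. Hence $u_t$ is admissible for $tX$ if $u$ is admissible for $X$, and the barrier energy does not increase. The tension energy is multiplied by $t^{-2}$ and the bending energy by $t^{-4}$.

Poincaré's inequality and $\|\nabla u\|^2\le\|u\|\|\Delta u\|$ give $\|D^2u\|^2\ge R^{-4}\|u\|^2$. Therefore

$$
q_{tX}(u_t)\le q_X(u)-2\delta\|u\|^2 .
$$

Let $\mathcal N_r(X,\lambda)$ count the eigenvalues of $H_{Q_r}$ up to $\lambda$, and let $M_r(\lambda)$ be its mean. By the min–max principle,

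$$
\mathcal N_r(X,\lambda+\delta)\le\mathcal N_{tr}(tX,\lambda-\delta).
$$

The right side is at most $CR^2$ by (6). By (D), replacing $tX$ with $X$ changes its mean by at most $C(t-1)R^4\le C\delta R^8$. The probability in the lemma is thus at most

$$
M_r(\lambda+\delta)-M_r(\lambda-\delta)\le M_{tr}(\lambda-\delta)-M_r(\lambda-\delta)+C\delta R^8 .
$$

Integrate with the measure $dr/r$. The difference telescopes:

$$
\int_{R-1}^R(M_{tr}-M_r)\frac{dr}r=\Big(\int_R^{tR}-\int_{R-1}^{t(R-1)}\Big)M_r\frac{dr}r\le CR^2\ln t\le C\delta R^6 .
$$

Finally, use $dr\le R\,dr/r$ and $\int_{R-1}^R dr/r\le2/R$. ∎

### III. Induction over scales

We use the multiscale method of Fröhlich and Spencer in the two-box form of von Dreifus and Klein [11]. We state it for solutions rather than Green functions, so that the size of the boxes can be averaged.

Call $x\in\mathbb Z^2$ *$(L,m,\lambda)$-good* if every solution in $Q(x,L)$ obeys

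$$
\|\psi\|_{Q(x,1)}\le e^{-mL}\|\psi\|_{Q(x,L)},
$$

and *bad* otherwise. Events containing the words "for some $\lambda$" may be replaced by measurable covers. Set

$$
L_{k+1}=\lceil L_k^{3/2}\rceil,\qquad m_0=L_0^{-3/5},\qquad m_{k+1}=m_k\big(1-L_k^{-1/20}\big).
$$

For large integer $L_0$ we have $m_k\ge m:=m_0/2$ for all $k$.

**Lemma 3.** *For $L_0$ large enough there is $\lambda_0\in(0,1]$ such that, for all $k$ and all $|x-y|\ge3L_k$,*

$$
\mathbb P\{\text{for some }\lambda\le\lambda_0\text{, both }x\text{ and }y\text{ are }(L_k,m_k,\lambda)\text{-bad}\}\le e^{-L_k^{1/20}}. \tag{9}
$$

*Proof for $k=0$.* Tile the plane with cells of side $w=L_0^{1/8}\ge7$, and divide each cell into $7\times7$ equal squares. Call a cell *held* if its squares numbered $(2,2)$, $(6,2)$ and $(2,6)$ each contain a centre.

A square of side $w/7$ contains at least $cw$ unit squares at mutual distances at least $\sqrt w$. Each of these is empty with the same probability, which is less than one. Repeated use of (M) shows that a cell fails to be held with probability at most $Ce^{-c\sqrt w}$. Thus all cells meeting $Q(x,L_0)$ are held, except with probability

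$$
CL_0^2\,e^{-cL_0^{1/16}}\le e^{-L_0^{1/20}} .
$$

On any cell, Sobolev's inequality gives an affine function $p$ with $\sup|u-p|\le Cw\|D^2u\|_{\rm cell}$. In a held cell the three chosen centres form a uniformly nondegenerate triangle. So $p$ is bounded on the cell by a constant times its largest value at these centres.

For pins and rigid discs, $u$ vanishes at the centres. For barriers, $p$ at a centre equals its mean over the disc. The squared mean of $u$ over that disc is at most $V\int_{O\cap\rm cell}|u|^2$, because $Va^2\ge1$. In all three cases, summing over the held cells gives

$$
q(u)\ge c\,w^{-4}\|u\|^2 \tag{10}
$$

for admissible $u$ supported in $Q(x,L_0)$. Put $\lambda_0=\min(1,cw^{-4}/2)$.

Let $\psi$ be a solution with $\lambda\le\lambda_0$, and write $F(r)=\|\psi\|_{Q(x,r)}$. For $d\ge2$ with $r+d\le L_0$, take $\chi=1$ on $Q(x,r)$, supported in $Q(x,r+d-1)$, with derivatives bounded by $C/d$. By (7), (8) and the equation,

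$$
q(\chi\psi)\le\lambda\|\chi\psi\|^2+Cd^{-1}F(r+d)^2 .
$$

Together with (10) this gives $F(r)^2\le Cw^4d^{-1}F(r+d)^2$. Choose $d=C'w^4=C'L_0^{1/2}$ so that $F(r)\le e^{-1}F(r+d)$. Iteration yields $F(1)\le e^{-L_0^{2/5}}F(L_0)$ for large $L_0$. So $x$ is good for all $\lambda\le\lambda_0$, and (9) holds for $k=0$.

*Proof of the step $k\to k+1$.* Write

$$
\ell=L_k,\qquad L=L_{k+1},\qquad \delta=e^{-\ell^{1/3}},\qquad J=\lceil\ell^{1/5}\rceil .
$$

Let $r_i=i(\ell+8)$ and $I=\lfloor L/(\ell+8)\rfloor-1$. For $1\le i\le I$, the $i$-th *ring* around $x$ consists of the lattice points with $r_i-2\le|z-x|\le r_i+2$. A ring is bad if it contains an $(\ell,m_k,\lambda)$-bad point.

For $s\in[0,1]$, call $x$ *$s$-resonant* if $\lambda$ is at distance less than $\delta$ from the spectrum of $H_{Q(x,r_i+s)}$ for some $i\le I$.

Suppose that $x$ is not $s$-resonant and has fewer than $8J$ bad rings. If ring $i$ is good, apply Lemma 1 with $r=r_i+s$. The annulus in that lemma is covered by at most $CL$ squares $Q(z,1)$ with $z$ in the ring. Hence

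$$
F(r_i-1)\le C\delta^{-1}L^{1/2}e^{-m_k\ell}F(r_{i+1}-1)\le e^{-m_k\ell+2\ell^{1/3}}F(r_{i+1}-1).
$$

Across a bad ring we use only that $F$ is nondecreasing. Since $m_k\ge\ell^{-3/5}/2$,

$$
(I-8J)\big(m_k\ell-2\ell^{1/3}\big)\ge m_kL\,\big(1-C\ell^{-3/10}\big)\big(1-4\ell^{-1/15}\big)\ge m_{k+1}L .
$$

So $x$ is $(L,m_{k+1},\lambda)$-good.

It follows that, for every fixed $s$, the event in (9) at scale $L$ implies one of two events.

*(i) For some $\lambda\le\lambda_0$, one of $x,y$ has at least $8J$ bad rings.* Taking every fourth bad ring gives $2J$ bad points at mutual distances at least $3\ell$. Group them into $J$ pairs. The events (9) for different pairs depend on regions at distance at least $\ell-2$. By the induction hypothesis and (M), the probability of (i) is at most

$$
2(2L+1)^{4J}\big[e^{-J\ell^{1/20}}+CJL^2e^{-c\ell}\big]\le Ce^{-\ell^{1/4}/2}.
$$

*(ii) For some $\lambda\le\lambda_0$, the point $x$ is $s$-resonant and $y$ is $0$-resonant.* Then some $H_{Q(y,r_{i'})}$ has an eigenvalue in $[0,2]$ at distance less than $2\delta$ from the spectrum of some $H_{Q(x,r_i+s)}$. By (M), the neighbourhoods of $x$ and $y$ may be taken independent, at a cost $Ce^{-cL}$. Condition on the neighbourhood of $y$. Each of its boxes has at most $CL^2$ such eigenvalues. By Lemma 2, the probability of (ii), averaged over $s\in[0,1]$, is at most

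$$
CI^2L^2\,\delta L^8+Ce^{-cL}\le CL^{12}e^{-\ell^{1/3}} .
$$

The event in (9) does not involve $s$, so we may average its bound over $s$. Since $L^{1/20}\le2\ell^{3/40}$, the sum of the two estimates is below $e^{-L^{1/20}}$ when $L_0$ is large. ∎

### IV. Proof of Theorem 1

Set $c_0=\sqrt{\lambda_0}$. The passage from (9) to localization follows familiar lines [11, 12].

*Wave packets.* Given $|x-y|\ge3L_0$, choose $k$ with $3L_k\le|x-y|<3L_{k+1}$. Let $Q$ be a large square containing $Q(x,L_k)$ and $Q(y,L_k)$, and let $\psi_i$ be the modes of $H_Q$.

Outside the event in (9), one of $x,y$ is good at each eigenvalue $\lambda_i\le\lambda_0$. By (6) and the Cauchy–Schwarz inequality,

$$
\sum_{\lambda_i\le\lambda_0}\|\psi_i\|_{Q(x,1)}\|\psi_i\|_{Q(y,1)}\le CL_ke^{-mL_k}.
$$

This bounds $\|\mathbf 1_xf(H_Q)\mathbf 1_y\|$ uniformly in $Q$ and $f$.

Compactly supported admissible functions are dense in the form domain. Hence $H_Q\to H$ in the strong resolvent sense as $Q$ grows, by monotone convergence of forms [13]. The bound passes to $f(H)$ for continuous $f$ with compact support in $[0,\lambda_0)$. It therefore bounds the total variation of each spectral measure $(\mathbf 1_xu,dE\,\mathbf 1_yv)$ on that interval, for unit vectors $u,v$. So it holds for Borel $f$ as well.

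On the exceptional event we bound the norm by 1. The expectation in (3) is thus at most $CL_ke^{-mL_k}+e^{-L_k^{1/20}}$. Since $L_k\ge c|x-y|^{2/3}$, this proves (b).

*Pure point spectrum.* Let $P$ be the spectral projection onto $[0,\lambda_0)$. By (3), almost surely $\sum_y\sup_t\|\mathbf 1_ye^{-itH}P\mathbf 1_x\|<\infty$ for every $x$. Hence, for compactly supported $u$, the norm of $e^{-itH}Pu$ outside $Q_R$ tends to zero as $R\to\infty$, uniformly in $t$.

The operator $\mathbf 1_{Q_R}(H+1)^{-1}$ is compact, so the RAGE theorem [14] places $Pu$ in the pure point subspace. Such vectors are dense in the range of $P$.

*Decay of the modes.* By the Borel–Cantelli lemma, almost surely the following holds for every $x\in\mathbb Z^2$ and all large $k$. The event in (9) occurs for no $y$ with $3L_k\le|y-x|\le12L_{k+1}$.

Let $\psi$ be a normalized mode with $\lambda<\lambda_0$, and choose $x$ with $\|\psi\|_{Q(x,1)}>0$. Then $x$ is bad for all large $k$. Every $y$ in the above annulus is therefore good, and

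$$
\|\psi\|_{Q(y,1)}\le(2L_k+1)e^{-mL_k}\max_{|z-y|\le L_k}\|\psi\|_{Q(z,1)} .
$$

If $6L_k\le|y-x|\le6L_{k+1}$, we can iterate this $\lfloor|y-x|/2L_k\rfloor$ times without leaving the annulus. The result is $\|\psi\|_{Q(y,1)}\le e^{-m|y-x|/4}$ for all distant $y$. Estimate (8) and Sobolev's inequality make the bound pointwise. This proves (a). ∎

### V. Summits of a Gaussian substrate

Here we prove Proposition 1. Take $\xi=1$. The amplitude of $Z$ does not affect its summits.

We use the fact that, for the spectrum (2), a change of length scale can be compensated at large $k$ by a change of amplitude. This is known in spatial statistics [15]. We derive the quantitative form that we need.

*Comparison of fields.* The covariance $K$ of $Z$ is smooth away from the origin, and it decays exponentially with all its derivatives. For $1\le t\le2$, the field $Z_t(x)=t^\zeta Z(x/t)$ has covariance $K_t(x)=t^{2\zeta}K(x/t)$ and spectrum $(t^{-2}+k^2)^{-1-\zeta}$.

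Let $\varphi$ be smooth and even, equal to 1 on $Q_{1/2}$ and supported in $Q_1$. The Fourier transform of $K_t(x)\varphi(x/D)$ is

$$
S_{t,D}(k)=(t^{-2}+k^2)^{-1-\zeta}+O\big(e^{-cD}(1+k^2)^{-2-\zeta}\big).
$$

The same error bound holds after differentiating in $t$, because the discarded part of $K_t$ is smooth and exponentially small.

For $D$ above some constant $D_0$, the function $S_{t,D}$ is positive. It then defines a Gaussian field $Z_{t,D}$ whose restrictions to sets at distance $D$ or more are independent. For $D'\ge D\ge D_0$ we also have

$$
\Big|\ln\frac{S_{t,D}}{S_{1,D}}\Big|\le\frac{C(t-1)}{1+k^2},\qquad
\Big|\ln\frac{S_{1,D}}{S_{1,D'}}\Big|\le\frac{Ce^{-cD}}{1+k^2}. \tag{11}
$$

Fix a square of side $R\ge1$ and put $D'=\max(2R,D_0)$. On this square, $Z_t$ has the same law as $Z_{t,D'}$.

On the same square, each $Z_{t,D}$ with $D_0\le D\le D'$ has the law of a periodic field of period $\Lambda=R+D'$. By Poisson summation, that field has independent Fourier modes with variances $S_{t,D}(k)/\Lambda^2$, where $k\in(2\pi/\Lambda)\mathbb Z^2$.

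The relative entropy of two such fields is at most a constant times the sum of the squared logarithms of the variance ratios. We have $\sum_k(1+k^2)^{-2}\le CR^2$. Thus (11) and Pinsker's inequality give, on the square,

$$
d_{\rm TV}(Z_t,Z)\le C(t-1)R,\qquad d_{\rm TV}(Z_{1,D},Z)\le CRe^{-cD}. \tag{12}
$$

*Mixing.* Whether $x$ is a summit depends only on $Z$ within distance $b$ of $x$. The second bound in (12) and the finite range of $Z_{1,D}$ therefore give (M).

*Dilation.* Let $X_b(Z)$ be the set of summits and $n(b)$ its density. Summits are more than $b$ apart, so their number in a unit square is bounded. We have

$$
tX_b(Z)=X_{tb}(Z_t),\qquad X_{tb}(Z)\subset X_b(Z).
$$

Apply the first bound in (12) to the number of points of $X_{tb}$ in a unit square. This gives $|t^{-2}n(b)-n(tb)|\le C(t-1)$, and hence $n(b)-n(tb)\le C(t-1)$.

Consequently $X_{tb}(Z)$ and $X_b(Z)$ coincide in a square of side $R$, except with probability $C(t-1)R^2$. By (12), the laws of $X_{tb}(Z_t)$ and $X_{tb}(Z)$ in that square differ by at most $C(t-1)R$. This proves (D).

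*Existence of summits and of empty squares.* All Fourier variances above are positive. So on any bounded set, $Z$ stays within $1/4$ of any given continuous function with positive probability.

First take the function $-|x|/b$ on the closed disc of radius $3b$. The maximum of $Z$ over this disc is then attained within distance $b/2$ of the origin. It is almost surely attained at only one point, because $Z$ is a continuous Gaussian process with $\operatorname{Var}[Z(x)-Z(y)]>0$ for $x\ne y$ [16, Lemma 2.6]. That point is a summit, so $n(b)>0$.

Next take the function $x_1/b$ on the $b$-neighbourhood of a large square. Then $Z(x+be_1)>Z(x)$ throughout the square, so it contains no summit. Since (M) implies ergodicity, such squares occur almost surely. ∎

### VI. Bounds on the density of states

Here we prove Theorem 2. We restore the density $n$ and define $N(\omega,n)=\lim_{r\to\infty}M_r/(2r)^2$. Disjoint clamped squares give superadditive counts. Hence the limit exists and equals the supremum over $r$. In particular $N>0$ for $\omega>0$, since a large square can be empty.

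For point pins with $\theta=0$, a dilation by $t$ multiplies all frequencies, and the density of pins, by exactly $t^{-2}$. Therefore

$$
N(s\omega,n)=s\,N(\omega,n/s),\qquad s>0. \tag{13}
$$

An extra pin imposes one linear constraint, so it lowers the count by 0 or 1. Adding an independent Poisson process gives

$$
0\le N(\omega,n')-N(\omega,n)\le n-n',\qquad 0\le n'\le n. \tag{14}
$$

For $s\ge1$, Eqs. (13) and (14) yield

$$
sN(\omega,n)\le N(s\omega,n)\le sN(\omega,n)+(s-1)n .
$$

These are the two monotonicity statements. They show that $N$ is locally Lipschitz for $\omega>0$, and they give the first part of (4).

Setting $n'=0$ in (14) and using Weyl's law gives $\nu_0\omega-n\le N\le\nu_0\omega$. Hence $|\nu-\nu_0|\le n/\omega$, which is the second part of (4). ∎

### VII. The low-frequency tail

Here we prove Theorem 3. The lowest eigenvalue of a clamped disc of radius $R$ is $(j/R)^4$. We use Rayleigh's inequality for plates, proved by Nadirashvili and by Ashbaugh and Benguria [17]. It states that, for a smooth bounded planar open set $\Omega$ and $v\in H_0^2(\Omega)$,

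$$
\|D^2v\|^2\ge(\pi j^2/|\Omega|)^2\,\|v\|^2. \tag{15}
$$

Point pins do not fix the slope, so we need an extension of this inequality.

**Lemma 4.** *Inequality (15) holds for every nonzero compactly supported $v\in H^2(\mathbb R^2)$, with $\Omega=\{v\ne0\}$.*

*Proof.* Let $B$ be a closed square containing the support, and let $Y=\{v=0\}$. Both $\nabla v$ and $D^2v$ vanish almost everywhere on $Y$.

Fix $\epsilon>0$. By the theorems of Lebesgue and Egorov, there is a compact set $Y'\subset Y\cap B$ with $|B\setminus Y'|\le|\Omega|+\epsilon$, such that $Y$ fills at least half of every sufficiently small disc centred on $Y'$. On such a disc of radius $r$, two applications of Poincaré's inequality give

$$
\|v\|+r\|\nabla v\|\le Cr^2\|D^2v\| .
$$

Let $\chi_r$ vanish within distance $r$ of $Y'$ and equal 1 beyond distance $2r$, with $|D^i\chi_r|\le Cr^{-i}$. Cover the $2r$-neighbourhood of $Y'$ by discs of radius $3r$ centred on $Y'$, with bounded overlap. Then $\|(1-\chi_r)v\|_{H^2}$ is at most a constant times the norm of $D^2v$ on the $3r$-neighbourhood of $Y'$. As $r\to0$, this norm tends to $\|D^2v\|_{Y'}=0$.

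The support of $\chi_rv$ is compact and has area at most $|\Omega|+\epsilon$. It lies inside a smooth open set of area at most $|\Omega|+2\epsilon$. Apply (15), then let $r\to0$ and $\epsilon\to0$. ∎

*Lower bound.* Let $k^2=\omega/\alpha$. If no centre lies within distance $j/k+a$ of the origin, then $Q_{j/k}$ has a mode of frequency at most $\omega$. By superadditivity,

$$
N(\omega)\ge(k/2j)^2\exp[-\pi n(j/k+a)^2].
$$

*Upper bound.* Measure lengths in units of $1/k$. Then $\lambda=1$, the density is $n/k^2$, the radius is $ak$ and the barrier is $V/k^4$. Estimates (6) and (7) still hold, because their constants do not depend on the contacts. Fix $0<\epsilon<1$.

Choose a partition $\sum_z\chi_z^2=1$, where $z\in R\mathbb Z^2$, the function $\chi_z$ is supported in $Q(z,R)$, and its derivatives are bounded by $C/R$. By (7),

$$
\sum_zq(\chi_zu)\le q(u)+CR^{-1}\big(q(u)+\|u\|^2\big).
$$

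Fix $R$ so large that $2C/R<\epsilon$. Call a square $Q(z,R)$ *soft* if its lowest eigenvalue is below $1+\epsilon$.

Take $u$ in the spectral subspace $\lambda\le1$ of a large box. Require each $\chi_zu$ to be orthogonal to the modes of $Q(z,R)$ below $1+\epsilon$. By (6), this imposes at most $CR^2$ conditions for each soft square and none for the others. These conditions force $u=0$, since otherwise

$$
(1+\epsilon)\|u\|^2\le\sum_zq(\chi_zu)<(1+\epsilon)\|u\|^2 .
$$

Counting dimensions and returning to the original units, we obtain

$$
N(\omega)\le Ck^2\,\mathbb P\{Q_R\text{ is soft}\}. \tag{16}
$$

Now fix $A<\pi j^2/\sqrt{1+\epsilon}$. We claim that there is a fixed square grid on $Q_R$ with the following property: for all small $k$, if $Q_R$ is soft, then the grid cells without centres have total area at least $A$.

Suppose not. Then there are grids with mesh tending to zero, values $k_i\to0$, and configurations whose empty cells have area less than $A$. For each there is a normalized admissible $v_i\in H_0^2(Q_R)$ with $q(v_i)<1+\epsilon$. A subsequence converges weakly in $H^2$, and uniformly, to a function $v$ with $\|v\|=1$ and $\|D^2v\|^2\le1+\epsilon$.

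The values of $v_i$ at the centres tend to zero uniformly. For pins and rigid discs they are exactly zero. For barriers, the mean of $|v_i|^2$ over each disc is at most $2k_i^2/(\pi Va^2)$, the radii tend to zero, and the $v_i$ are equicontinuous.

Hence, for any $\eta>0$, the set $\{|v|>\eta\}$ eventually meets only empty cells. It follows that $|\{v\ne0\}|\le A$. Lemma 4 then gives $\|D^2v\|^2\ge(\pi j^2/A)^2>1+\epsilon$, a contradiction. This proves the claim.

The grid has a fixed finite number of sets of cells. A given set of area at least $A$ is empty with probability at most $e^{-An/k^2}$. By (16),

$$
N(\omega)\le C_{\epsilon,A}\,k^2e^{-An/k^2}
$$

for small $k$. Letting $\epsilon\to0$ and $A\to\pi j^2$ completes the proof of (5). ∎

## References

1. M. Ishigami *et al.*, Nano Lett. **7**, 1643 (2007); V. Geringer *et al.*, Phys. Rev. Lett. **102**, 076102 (2009).
2. A. Norris and C. Vemula, J. Sound Vib. **181**, 115 (1995).
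3. W. L. Z. Zhao, K. S. Tikhonov and A. M. Finkel'stein, *Flexural phonons in supported graphene: from pinning to localization*, arXiv:1712.09608.
4. J. Bourgain and C. Kenig, Invent. Math. **161**, 389 (2005).
5. J. Ding and C. Smart, Invent. Math. **219**, 467 (2020); L. Li, S. Liu and L. Zhang, arXiv:2609.30209.
6. F. Germinet, P. Hislop and A. Klein, J. Eur. Math. Soc. **9**, 577 (2007).
7. OpenAI, *Pure-Point Spectrum for the Two-Dimensional Anderson Model at Every Positive Disorder*, preprint, github.com/openai/math (2026).
8. M. Donsker and S. R. S. Varadhan, Commun. Pure Appl. Math. **28**, 525 (1975); S. Nakao, Japan. J. Math. **3**, 111 (1977).
9. F. Wegner, Z. Phys. B **44**, 9 (1981).
10. G. Stolz, Ann. Inst. H. Poincaré Phys. Théor. **63**, 297 (1995); F. Klopp, Commun. Math. Phys. **167**, 553 (1995); J.-M. Combes, P. Hislop and E. Mourre, Trans. Amer. Math. Soc. **348**, 4883 (1996).
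11. J. Fröhlich and T. Spencer, Commun. Math. Phys. **88**, 151 (1983); H. von Dreifus and A. Klein, Commun. Math. Phys. **124**, 285 (1989).
12. D. Damanik and P. Stollmann, Geom. Funct. Anal. **11**, 11 (2001).
13. B. Simon, J. Funct. Anal. **28**, 377 (1978).
14. M. Aizenman and S. Warzel, *Random Operators* (American Mathematical Society, 2015), Chap. 2.
15. H. Zhang, J. Amer. Statist. Assoc. **99**, 250 (2004).
16. J. Kim and D. Pollard, Ann. Statist. **18**, 191 (1990).
17. N. Nadirashvili, Arch. Rational Mech. Anal. **129**, 1 (1995); M. Ashbaugh and R. Benguria, Duke Math. J. **78**, 1 (1995).
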